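\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pr}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline\partial_b}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An elementary construction of the CR heat kernel]
{An elementary proof of the heat kernel asymptotics on non-degenerate CR manifolds}
\author{Claude}
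\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsiao, Huang and Shao showed that the heat kernel of the Kohn Laplacian on a
compact non-degenerate CR manifold is, in every form degree, an oscillatory
integral with a full small-time expansion. Their proof rests on a microlocal
parametrix and on the Melin--Sj\"ostrand calculus. We give a short
self-contained proof, in which the phase and the amplitude come from linear
ordinary differential equations. The phase is globally defined and the
remainder is $O(t^\infty)$. We deduce the diagonal expansion of the heat kernel
with the Szeg\H{o} projection removed. This expansion contains a $\log t$ term
which is absent from the earlier statement, and an example shows that the term
cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact CR manifold of dimension $2n+1$ and let $\Box_b^{(q)}$ be
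its Kohn Laplacian on $(0,q)$-forms. Under Kohn's condition $Y(q)$ the heat
kernel is smooth, and its small-time expansion is due to Beals, Greiner and
Stanton \cite{BGS}. Stanton and Tartakoff \cite{ST} gave another proof in the
strongly pseudoconvex case. If the Levi form is non-degenerate of signature
$(n_-,n_+)$, then $Y(q)$ fails exactly for $q\in\{n_-,n_+\}$, and in these
degrees the heat kernel is only a distribution. Hsiao, Huang and Shao
\cite[Theorem 1.2]{HHS} described it in all degrees as an oscillatory integral
with a complex phase.

Their proof starts from the parametrix in Hsiao's memoir \cite{Hs}. That
parametrix has $2n+1$ frequency variables, and it relies on the long-time
analysis of a complex Hamilton--Jacobi equation by Menikoff and Sj\"ostrand
\cite{MenS}. The stationary phase formula of Melin and Sj\"ostrand \cite{MelS}
then removes $2n$ of the variables. The expansion on the diagonal also uses the
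description of the Szeg\H{o} kernel in \cite{Hs}.

The proof given here needs none of these results and no pseudodifferential
calculus. It has two main steps.

(1) We look from the start for an integral over one variable $s$. We expand the
phase and the amplitude in powers of the distance from $x$ to the Reeb orbit
through $y$. The leading coefficients are explicit. Each of the others solves a
linear ordinary differential equation in $s$, and grows at most polynomially by
Gronwall's inequality.

(2) As $s\to\pm\infty$, the same inequality gives exponential decay in every
degree except $n_\pm$. In that degree we apply $\db$ and $\db^*$ to the formal
solution. This one observation gives the sharp bounds for the amplitude and also
for the phase, so it replaces the Hamilton--Jacobi analysis.

Several ingredients are borrowed. The one-variable ansatz and its
Hamilton--Jacobi equation are those of Beals, Gaveau and Greiner \cite{BGG}.
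Greiner \cite{Gr} used this approach on spheres and suggested that it should work
in general. The leading terms are those of the heat kernel on the Heisenberg
group \cite{Ga,Hu}, for which moving the contour of integration is also a
familiar device. The recursion is modelled on that of Minakshisundaram and
Pleijel \cite{MP}. The passage to neighbouring degrees is the ``Witten trick''
which Berman and Sj\"ostrand \cite{BS} and Hsiao \cite{Hs} apply to the
amplitude. The final comparison with the true heat operator follows
\cite[Section 3.2]{HHS}.

\subsection{Main results}

Let $(X,T^{1,0}X)$ be a compact orientable CR manifold of dimension $2n+1$,
$n\ge1$. Let $\omega_0$ be a nowhere vanishing real $1$-form which annihilates
$T^{1,0}X$. We use the same class of Hermitian metrics as \cite{HHS} (see
Section~\ref{s-prelim}), and write $d(x,y)$ for the distance.

\begin{ass}\label{ass}
The Levi form has $n_-$ negative and $n_+$ positive eigenvalues at every point,
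and $n_-+n_+=n$.
\end{ass}

This assumption is in force throughout. Also $0<t\le1$ unless stated otherwise.

\begin{theorem}\label{t-main}
Let $q\in\{0,\dots,n\}$. There are a smooth function $\varphi(x,y,s)$ on
$X\times X\times\R$ and smooth sections $a(t,x,y,s)$, $a_j(x,y,s)$ of
$T^{*0,q}X\boxtimes(T^{*0,q}X)^*$ such that
\begin{equation}\label{e-main}
e^{-t\Box_b^{(q)}}(x,y)=\int_\R e^{i\varphi(x,y,s)/t}a(t,x,y,s)\,ds+O(t^\infty).
\end{equation}
The integral converges in the sense of distributions, the remainder is smooth,
and the following hold.
\begin{enumerate}
\item[(i)] $|\pr^\alpha_{x,y}\pr_s^l\varphi|\le C(1+|s|)^{1-l}$, and
\[
\varphi(x,x,s)=0,\quad d_x\varphi(x,x,s)=s\,\omega_0(x),\quad
\im\varphi\ge c(1+|s|)\,d(x,y)^2 .
\]
\item[(ii)] For $\pm s\ge0$ and all $j,N,k,l\ge0$,
\begin{align*}
|\pr^\alpha_{x,y}\pr_s^la_j|&\le C(1+|s|)^{n-j-l}e^{-\varepsilon_\pm|s|},\\
\Big|(t\pr_t)^k\pr^\alpha_{x,y}\pr_s^l\Big(a-\sum_{j<N}t^{j-n-1}a_j\Big)\Big|
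&\le Ct^{N-n-1}(1+|s|)^{n-N-l}e^{-\varepsilon_\pm|s|},
\end{align*}
where $\varepsilon_\pm>0$ if $q\ne n_\pm$ and $\varepsilon_\pm=0$ if $q=n_\pm$.
\item[(iii)] $a_0(x,x,s)$ is positive definite for all $x$ and $s$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{HHS}. For $s>0$ put
$\Phi_\pm(x,y,s)=\varphi(x,y,\pm s)$ and $b_\pm(t,x,y,s)=a(t,x,y,\pm s)$. Then
(ii) is the expansion of $b_\pm$ in the class
$S^{n,-n-1}_{\varepsilon_\pm,\mathrm{cl}}$ of that paper, and (iii) shows that
its leading term is non-zero. By (i),
$\im\Phi_\pm\ge c\frac{s^2}{1+s}|x'-y'|^2$ on compact subsets of any coordinate
patch, where $x'=(x_1,\dots,x_{2n})$. The additional smooth power series in $t$
allowed in \cite{HHS} can be taken to be zero.
\end{remark}

The expansion of Beals, Greiner and Stanton follows at once in this setting.

\begin{corollary}\label{c-Y}
If $q\notin\{n_-,n_+\}$, the heat kernel is smooth and
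\[
e^{-t\Box_b^{(q)}}(x,x)\sim\sum_{j\ge0}t^{j-n-1}\int_\R a_j(x,x,s)\,ds .
\]
The leading coefficient is positive definite.
\end{corollary}

Let $\Pi^{(q)}$ be the Szeg\H{o} projection, that is, the orthogonal projection
onto $\operatorname{Ker}\Box_b^{(q)}$.

\begin{theorem}\label{t-diag}
Let $q\in\{n_-,n_+\}$ and suppose that $\Box_b^{(q)}$ has closed range. This is
automatic if $|n_--n_+|\neq1$. Then the kernel of
$e^{-t\Box_b^{(q)}}(I-\Pi^{(q)})$ is smooth on $(0,\infty)\times X\times X$, and
\begin{equation}\label{e-diag}
\big(e^{-t\Box_b^{(q)}}(I-\Pi^{(q)})\big)(x,x)
\sim\sum_{j\ge0}t^{j-n-1}\Theta_j(x)+\ell(x)\log t .
\end{equation}
The coefficients are smooth, $\Theta_0$ is positive definite, and
\begin{equation}\label{e-ell}
\ell(x)=\big[s\,a_{n+1}(x,x,s)\big]_{s=-\infty}^{s=+\infty}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.5]{HHS} the expansion \eqref{e-diag} is stated without the
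logarithm. In that form it is false in general: Subsection~\ref{s-example} gives
a metric on $S^{2n+1}$, $n\ge2$, for which $\ell\not\equiv0$. The example concerns
the pointwise expansion only, and does not rule out an expansion of the trace
without logarithm; compare the vanishing theorem of Boutet de Monvel \cite{BdM}.
The results of \cite{HHS} on analytic torsion and on powers of line bundles are
not treated here.
\end{remark}

Section~\ref{s-prelim} fixes notation and coordinates. Section~\ref{s-formal}
carries out steps (1) and (2). In Section~\ref{s-asymp} we sum the formal series,
prove the results above and give the example.

\section{Preliminaries}\label{s-prelim}

\subsection{Standard notations}

Constants $c,C>0$ may depend on indices and on the order of differentiation, but
not on $t,s,x,y$. Derivatives of sections are taken in local trivializations. A
kernel is $O(t^\infty)$ if it is smooth and each of its derivatives is $O(t^N)$
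for every $N$. The expansions on the diagonal mean that, for $N>n+1$, the
remainder after the terms with $j<N$ (and the logarithm) is $O(t^{N-n-1})$,
together with all its derivatives $(t\pr_t)^k\pr_x^\alpha$.

\subsection{CR manifolds}

Let $HX=\operatorname{Ker}\omega_0$. The Levi form is
$\cL(Z,\ol{Z'})=-\frac1{2i}d\omega_0(Z,\ol{Z'})$ for $Z,Z'\in T^{1,0}X$. The Reeb
field $T$ is defined by $\omega_0(T)=-1$ and $d\omega_0(T,\cdot)=0$. Its flow
preserves $\omega_0$. We fix a Riemannian metric whose Hermitian extension makes
$T^{1,0}X$, $T^{0,1}X$ and $T$ orthogonal, with $|T|=1$. Kernels are taken with
respect to its volume form $dv_X$. Let $\dot\cL$ be the Hermitian endomorphism of
$T^{1,0}X$ defined by $\cL$, let $\lambda_1,\dots,\lambda_n$ be its eigenvalues,
and put
\[
\varepsilon_0=\min_{j,x}|\lambda_j(x)|>0 .
\]

\begin{lemma}\label{l-coord}
There are local coordinates $x=\kappa_y(z,\theta)$,
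$(z,\theta)\in H_yX\times\R$, centred at $y$ and depending smoothly on $y\in X$,
such that $d\kappa_y(0)$ is the isometry $(z,\theta)\mapsto z-\theta T$ and
\[
T=-\pr_\theta,\qquad\omega_0=d\theta+\eta,\qquad
\eta=\tfrac12\,d\eta|_{0}(z,\cdot)+O(|z|^2).
\]
Here $\eta$ is a $1$-form in the variable $z$ alone.
\end{lemma}

\begin{proof}
Follow the flow of $-T$ for time $\theta$, starting from $\exp_yz$. In the
resulting coordinates $\omega_0=d\theta+\eta'$, where $\eta'$ is a $1$-form in
$z$ which vanishes at $0$. The homotopy formula of the Poincar\'e lemma gives
$\eta'=d\psi+\eta$, with $\psi=O(|z|^2)$ and
$\eta=\int_0^1r\,d\eta'|_{rz}(z,\cdot)\,dr$. Replace $\theta$ by $\theta+\psi$.
\end{proof}

Thus $(z,\theta,y)$ parametrizes a neighbourhood $U$ of the diagonal in
$X\times X$, on which $d(x,y)^2$ is comparable to $|z|^2+\theta^2$. We regard
$w=(\theta,y)$ as a parameter in a compact set $W=[-\theta_0,\theta_0]\times X$.

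\subsection{Kohn Laplacian}

The operator $\Box_b=\db\db^*+\db^*\db$ is taken with its Gaffney extension,
which is self-adjoint and non-negative. Since $\db^2=0$, it commutes with $\db$
and $\db^*$. On kernels, differential operators act in $x$.

In the chart $\kappa_y$ we trivialize $T^{1,0}X$, and hence $T^{*0,q}X$, by
parallel transport along rays for a fixed unitary connection. An orthonormal
basis of $T_y^{1,0}X$ then gives an orthonormal frame $Z_j$. Let $\omega^j$ be
the dual frame and let $e_j=\ol\omega^j\wedge$. Up to terms of order zero,
$\db=\sum e_j\ol Z_j$ and $\db^*=-\sum e_j^*Z_j$. Moreover
$e_je_k^*+e_k^*e_j=\delta_{jk}$, and
$[Z_k,\ol Z_j]\equiv-2i\cL(Z_k,\ol Z_j)T$ modulo $\C HX$. Hence
\begin{equation}\label{e-box}
\Box_b=-\sum_jZ_j\ol Z_j-2i\sum_{j,k}\cL(Z_k,\ol Z_j)e_je_k^*\,T
+\sum_j(B_jZ_j+B_j'\ol Z_j)+B_0
\end{equation}
with smooth matrices $B_j,B_j',B_0$.

Fix $w=(\theta,y)$. Choose the frame so that
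$\cL(Z_j,\ol Z_k)=\lambda_j\delta_{jk}$ at the point $\kappa_y(0,\theta)$. At
this point $HX$ is the $z$-space, so we can write
$z=\sum(\zeta_jZ_j+\ol\zeta_j\ol Z_j)$. We call the frame and the linear
coordinates $\zeta$ \emph{adapted to} $w$. Since $Z_j\theta=-\eta(Z_j)$ and
$d\omega_0(Z_j,Z_k)=0$, Lemma~\ref{l-coord} gives, at this value of $\theta$,
\begin{equation}\label{e-Z}
Z_j=\pr_{\zeta_j}-i\lambda_j\ol\zeta_j\pr_\theta+O(|z|)\pr_z+O(|z|^2)\pr_\theta .
\end{equation}
Adapted frames will be used at one $w$ at a time. They need not depend
continuously on $w$.

\section{The formal CR heat kernel}\label{s-formal}

\subsection{Some symbol classes}

Put $f(u)=u\coth u$ and
\[
\Gamma=\{s\in\C:\ |\im s|<\delta(1+|\re s|)\}.
\]
The domain $\Gamma$ is star-shaped. We have $f\ge1$ on $\R$, and
$f(u)=\pm u+O(1)$ as $\re u\to\pm\infty$ in a sector around $\R$. So we can fix a
small $\delta>0$ such that, for $s\in\Gamma$ and all eigenvalues $\lambda$ of
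$\dot\cL$,
\begin{equation}\label{e-f}
\re f(\lambda s)\ge c(1+|s|),\qquad \re f(\lambda s)\ge|\lambda\re s|-C .
\end{equation}
We may also assume that $f(\lambda s)$ is holomorphic and $O(1+|s|)$ for
$\lambda$ in a complex neighbourhood of the set of eigenvalues.

All functions of $(w,s)$ below are smooth on $W\times\Gamma$ and holomorphic in
$s$. They may take values in a vector bundle over $W$. Let $\cP$ be the class of
those $u$ for which each $\pr_w^\alpha u$ is bounded by some power of $1+|s|$, and
let
\[
\cE_\pm=\{u\in\cP:\ e^{\pm2\varepsilon_0s}u\in\cP\}.
\]
Then $\cP$ is closed under products, $\cE_\pm$ are ideals in it, and all three
classes are preserved by $\pr_w$. We write $\cP[[z]]$ and $\cE_\pm[[z]]$ for the
formal power series in $z$ with such coefficients. Cauchy's formula
$f(s\dot\cL)=\frac1{2\pi i}\oint f(\lambda s)(\lambda-\dot\cL)^{-1}d\lambda$,
taken over a fixed contour, shows that $f(s\dot\cL)\in\cP$.

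\begin{lemma}\label{l-ode}
Let $A,g\in\cP$, where $A$ is a square matrix. Assume that
$\re\langle Au\,|\,u\rangle_w\ge-C|u|_w^2$ for Hermitian products which are
independent of $s$ and uniformly equivalent as $w$ varies. Consider the equation
\[
(s\pr_s+A)u=g .
\]
\begin{enumerate}
\item[(a)] Every solution belongs to $\cP$.
\item[(b)] Suppose that $A|_{s=0}=\nu I$ with $\nu$ an integer. If $\nu>0$, there
is a unique solution. If $\nu=0$ and $g=0$, there is a unique solution with a
given smooth value at $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The solution is bounded on a small disc around $s=0$. Along each ray, with
$r=|s|$, we have $r\pr_r|u|_w\le C|u|_w+|g|_w$. Gronwall's inequality gives a
uniform polynomial bound. The derivative $\pr_w^\alpha u$ solves the same
equation, with a right side made of derivatives of $g$ and $A$ and lower
derivatives of $u$. Induct on $|\alpha|$.

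(b) Write $A=\nu I+sA_1$, and solve $\pr_sS=-A_1S$, $S|_{s=0}=I$, on $\Gamma$. For
$u=Sv$ the equation becomes $(s\pr_s+\nu)v=S^{-1}g$. If $\nu>0$, its only
holomorphic solution is $v(s)=\int_0^1r^{\nu-1}(S^{-1}g)(rs)\,dr$. If $\nu=0$ and
$g=0$, then $v$ is constant in $s$.
\end{proof}

\subsection{The phase and the amplitude}

Put
\[
\cH=t\pr_t+s\pr_s+1+t\Box_b .
\]
Since $\cH F=t(\pr_t+\Box_b)F+\pr_s(sF)$, the integral in $s$ of a solution of
$\cH F=0$ should solve the heat equation. For a scalar function $\Phi$,
\eqref{e-box} gives
$e^{-i\Phi/t}\,\Box_b\,e^{i\Phi/t}=t^{-2}Q+t^{-1}\cT+\Box_b$, where
$Q=\sum_j(Z_j\Phi)(\ol Z_j\Phi)$ and
\begin{align*}
\cT={}&-i\sum_j\big((Z_j\Phi)\ol Z_j+(\ol Z_j\Phi)Z_j+(Z_j\ol Z_j\Phi)\big)\\
&+2(T\Phi)\sum_{j,k}\cL(Z_k,\ol Z_j)e_je_k^*
+i\sum_j\big((Z_j\Phi)B_j+(\ol Z_j\Phi)B_j'\big).
\end{align*}
Hence the formal expression
\begin{equation}\label{e-F}
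F=e^{i\Phi/t}\sum_{j\ge0}t^{j-n-1}b_j
\end{equation}
satisfies $\cH F=0$ provided that, with $b_{-1}=0$,
\begin{align}
(s\pr_s-1)\Phi&=iQ,\label{e-eik}\\
(s\pr_s+j-n+\cT)b_j&=-\Box_bb_{j-1},\qquad j\ge0.\label{e-tr}
\end{align}

We look for $\Phi=s\theta+\Psi$ with $\Psi=\sum_{k\ge2}\Psi_k$, and for
$b_j=\sum_{k\ge0}b_{j,k}$. The index $k$ is the degree of homogeneity in $z$. In
adapted coordinates, put
\[
\Psi_2=i\sum_jf(\lambda_js)|\zeta_j|^2,\qquad
\beta_j^\pm=f(\lambda_js)\pm\lambda_js .
\]
Thus $-i\Psi_2$ is the quadratic form of $f(s\dot\cL)$ at $\kappa_y(0,\theta)$, so
its coefficients lie in $\cP$. Direct differentiation gives
\begin{equation}\label{e-ric}
(s\pr_s-1)f(\lambda_js)=(s\pr_s-1)\beta_j^\pm=-\beta_j^+\beta_j^-,
\qquad\beta_j^\pm|_{s=0}=1 .
\end{equation}
Whatever the terms $\Psi_k$ with $k\ge3$ are, \eqref{e-Z} gives
$T\Phi=-s+O(|z|^2)$ and
\begin{equation}\label{e-ZPhi}
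Z_j\Phi=i\beta_j^-\ol\zeta_j+O(|z|^2),\qquad
\ol Z_j\Phi=i\beta_j^+\zeta_j+O(|z|^2).
\end{equation}
Therefore $\cT$ does not lower the degree in $z$. Its degree-preserving part
contains no $\pr_\theta$ and equals $V+M$, where
\begin{equation}\label{e-VM}
V=\sum_j\big(\beta_j^+\zeta_j\pr_{\zeta_j}+\beta_j^-\ol\zeta_j\pr_{\ol\zeta_j}\big),
\qquad
M\ol\omega^J=\Big(\sum_{j\notin J}\beta_j^++\sum_{j\in J}\beta_j^-\Big)\ol\omega^J .
\end{equation}
Fix a degree $k$ in $z$. Then $V$ and $M$ are matrices in $\cP$, since their
entries are Taylor coefficients of $\cT$ which involve only $s\theta+\Psi_2$. At
$s=0$ they equal $kI$ and $nI$. They are diagonal in the basis
$\zeta^\alpha\ol\zeta^{\alpha'}\ol\omega^J$, which we declare orthonormal. By
compactness the resulting norms are uniformly equivalent. By \eqref{e-f},
\begin{equation}\label{e-pos}
\re V\ge-C,\qquad\re M\ge-C .
\end{equation}

\begin{proposition}\label{p-exist}
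Equations \eqref{e-eik} and \eqref{e-tr} have unique solutions of the above form
in $\cP[[z]]$ with $b_{0,0}|_{s=0}=(2\pi)^{-n-1}I$. The series $\Phi$ does not
depend on $q$, and
\begin{equation}\label{e-b00}
b_{0,0}\,\ol\omega^J=(2\pi)^{-n-1}
\prod_{j\notin J}\beta_j^-\prod_{j\in J}\beta_j^+\ \ol\omega^J .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e-ric} and \eqref{e-ZPhi}, the scalar equation \eqref{e-eik} holds in
degrees at most $2$. In degree $k\ge3$ it reads
\[
(s\pr_s-1+V)\Psi_k=g,
\]
where $g\in\cP$ is determined by $\Psi_2,\dots,\Psi_{k-1}$. Apply
Lemma~\ref{l-ode} with $\nu=k-1$.

The part of \eqref{e-tr} of degree $k$ is
\begin{equation}\label{e-trk}
(s\pr_s+j-n+V+M)b_{j,k}=g .
\end{equation}
Here $g$ is a finite linear combination, with coefficients in $\cP$, of
$\theta$-derivatives of the coefficients of $b_{j-1}$ and of
$b_{j,0},\dots,b_{j,k-1}$. Apply Lemma~\ref{l-ode} with $\nu=j+k$, by induction on
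$j$ and, for each $j$, on $k$. For $j=k=0$ we have $g=0$, and \eqref{e-b00} is the
solution by \eqref{e-ric}.
\end{proof}

\subsection{The behaviour for large $s$}

For $\pm\re s\ge0$, put $\varpi(s)=e^{-\varepsilon_0|\re s|}$ if $q\ne n_\pm$ and
$\varpi(s)=1$ if $q=n_\pm$. Put $E=(s\pr_s-1)\Phi$. The next proposition is the
main step of the proof.

\begin{proposition}\label{p-decay}
The following bounds hold on $\Gamma$, for each Taylor coefficient in $z$ and each
of its $w$-derivatives:
\begin{gather}
E=O(e^{-\varepsilon_0|\re s|}),\qquad
(s\pr_s+j-n)b_j=O(e^{-\varepsilon_0|\re s|}),\label{e-dec}\\
\Phi=O(1+|s|),\qquad b_j=O\big((1+|s|)^{n-j}\varpi(s)\big).\label{e-sym}
\end{gather}
\end{proposition}

\begin{proof}
Fix a sign $\pm$. Consider formal expressions
$\tilde F=e^{i\Phi/t}\sum_{j\ge j_0}t^{j-n-1}u_j$ with $j_0\in\mathbb Z$ and
$u_j\in\cP[[z]]$. Say that $\tilde F$ \emph{decays} if all $u_j$ lie in
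$\cE_\pm[[z]]$. Differential operators in $x$ act on these expressions and
preserve decay.

\emph{Step 1. If $\tilde F$ has form degree $q'\ne n_\pm$ and $\cH\tilde F=0$, then
$\tilde F$ decays.} If $|J|=q'$, then $J\ne\{j:\pm\lambda_j>0\}$. So one of the
summands of $M$ in \eqref{e-VM} equals $f(\lambda_js)\pm|\lambda_j|s$, and
\eqref{e-f} gives
\[
\re(V+M\mp2\varepsilon_0s)\ge-C\quad\text{on }\Gamma .
\]
The homogeneous parts $u_{j,k}$ satisfy \eqref{e-trk}, and by induction we may
assume $g\in\cE_\pm$. Then $v=e^{\pm2\varepsilon_0s}u_{j,k}$ satisfies
\[
(s\pr_s+j-n+V+M\mp2\varepsilon_0s)v=e^{\pm2\varepsilon_0s}g\in\cP .
\]
By Lemma~\ref{l-ode}(a), $v\in\cP$. Thus $u_{j,k}\in\cE_\pm$.

\emph{Step 2. For $F$ as in \eqref{e-F}, $\Box_bF$ decays in every degree $q$.} If
$q\ne n_\pm$, then $F$ itself decays. If $q=n_\pm$, then $\db F$ and $\db^*F$ are
annihilated by $\cH$ and have degrees different from $n_\pm$. They decay by
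Step~1, and so does $\Box_bF=\db^*(\db F)+\db(\db^*F)$.

\emph{Step 3.} Since $(t\pr_t+s\pr_s+1)F=-t\Box_bF$, Step 2 says that
\begin{equation}\label{e-key}
Eb_0\in\cE_\pm[[z]],\qquad
iEb_{j+1}+(s\pr_s+j-n)b_j\in\cE_\pm[[z]]\quad(j\ge0).
\end{equation}
The series $E=iQ\in\cP[[z]]$ is scalar and independent of $q$, so we may study it
in the degree $q=n_\pm$. There, \eqref{e-b00} with $J=\{j:\pm\lambda_j>0\}$ shows
that $b_{0,0}$ has the eigenvalue
$(2\pi)^{-n-1}\prod_j(f(\lambda_js)\pm|\lambda_j|s)$. By \eqref{e-f},
$\|b_{0,0}\|\ge c$ for $\pm\re s\ge0$. Suppose that the homogeneous parts $E_l$ lie
in $\cE_\pm$ for $l<k$. Then $E_kb_{0,0}\in\cE_\pm$ by \eqref{e-key}. Dividing by
$\|b_{0,0}\|$ gives the required decay of $E_k$, and Leibniz' rule gives that of
its $w$-derivatives in turn. Hence $E\in\cE_\pm[[z]]$. Now \eqref{e-key} shows
that $(s\pr_s+j-n)b_j\in\cE_\pm[[z]]$ for every $q$. Taking both signs, we obtain
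\eqref{e-dec}.

By \eqref{e-dec}, the $s$-derivatives of $s^{-1}\Phi$ and $s^{j-n}b_j$ decay
exponentially. Integrating along rays gives $\Phi=O(1+|s|)$ and
$b_j=O((1+|s|)^{n-j})$. Step 1, applied to $F$, supplies the factor $\varpi$.
\end{proof}

\section{The small time asymptotics of the CR heat kernel}\label{s-asymp}

\subsection{The approximate heat kernel}\label{s-param}

We first sum in $z$ by Borel's lemma. That is, we multiply the term of degree $k$
by a cut-off function of $\mu_k|z|$, where $\mu_k\to\infty$ fast enough. The
cut-offs do not depend on $s$. We obtain smooth functions on $U\times\Gamma$, still
denoted by $\Phi=s\theta+\Psi$ and $b_j$, which are holomorphic in $s$. They
satisfy \eqref{e-dec} and \eqref{e-sym} with all derivatives in $(x,y)$, and they
satisfy \eqref{e-eik} and \eqref{e-tr} to infinite order at $z=0$.

Next we sum in $t$. Put $h=t/(1+|s|)$ and $\langle s\rangle=(1+s^2)^{1/2}$. The
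function $\langle s\rangle$ is holomorphic on $\Gamma$, with real part at least
$c(1+|s|)$. Let
\[
b=\sum_{j\ge0}\big(1-e^{-\langle s\rangle/(\mu_j't)}\big)\,t^{j-n-1}b_j .
\]
The factor in brackets is $1+O(h^\infty)$ for fixed $j$. It is also
$O(1/(\mu_j'h))$ uniformly in $j$, and so are its $t\pr_t$-derivatives. Hence, if
$\mu_j'\to\infty$ fast enough, $b$ is smooth and holomorphic in $s$, and
\begin{equation}\label{e-b}
(t\pr_t)^k\pr_{x,y}^\alpha\Big(b-\sum_{j<N}t^{j-n-1}b_j\Big)
=O\big(t^{N-n-1}(1+|s|)^{n-N}\varpi(s)\big).
\end{equation}
Now halve $\delta$ and $\varepsilon_0$. By Cauchy's inequalities on discs of radius
$c(1+|s|)$, the bounds \eqref{e-dec}, \eqref{e-sym} and \eqref{e-b} may then be
differentiated in $s$, and each derivative gains a factor $(1+|s|)^{-1}$.

By \eqref{e-f} and \eqref{e-sym} we can shrink $U$ so that $|\theta|<\delta$ and
\begin{equation}\label{e-im}
\im\Psi\ge c(1+|s|)|z|^2\quad\text{on }U\times\Gamma .
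\end{equation}
For real $s$ put
\[
\sigma=s+i\theta\langle s\rangle\in\Gamma,\qquad\varphi(x,y,s)=\Phi(x,y,\sigma).
\]
Then
\begin{equation}\label{e-imphi}
\im\varphi=\langle s\rangle\theta^2+\im\Psi(x,y,\sigma)\ge c(1+|s|)\,d(x,y)^2 .
\end{equation}
Both $\pr_\theta\Phi$ and $\pr_\theta\varphi$ equal $s+O((1+|s|)d(x,y))$. Shrinking
$U$ again, we may assume that they have modulus at least $|s|/2$ for real
$|s|\ge1$. Finally, we multiply $b$ and all $b_j$ by a function
$\chi\in C_c^\infty(U)$ equal to $1$ near the diagonal, and keep the notation. The
bounds are preserved, and \eqref{e-eik}, \eqref{e-tr} still hold to infinite order
on the diagonal. Define
\begin{equation}\label{e-K}
K(t,x,y)=\int_\R e^{i\Phi/t}\,b\,ds .
\end{equation}

Integrals of this kind, with phase $\Phi$ or $\varphi$, converge as distributions.
Indeed, pair the integrand with a test section in $(x,y)$. Repeated integration by
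parts in $\theta$ shows that the result decreases rapidly in $s$. So we may
differentiate under the integral sign, and $s$-derivatives integrate to zero.

Let $g$ be an amplitude supported in $\operatorname{supp}\chi$ and holomorphic in
$s\in\Gamma$, which is a symbol of some order in $s$ for each $t$. Then
\begin{equation}\label{e-shift}
\int_\R e^{i\Phi/t}g\,ds=\int_\R e^{i\varphi/t}\,g(t,x,y,\sigma)\,\pr_s\sigma\,ds .
\end{equation}
For $e^{-\epsilon s^2}g$ in place of $g$, this is Cauchy's theorem. The function
$e^{-\epsilon\sigma^2}$ and its $(x,y)$-derivatives are bounded uniformly in $s$
and $\epsilon\in(0,1]$. So the integration by parts above allows us to let
$\epsilon\to0$.

\begin{lemma}\label{l-R}
The kernel $R=(\pr_t+\Box_b)K$ is $O(t^\infty)$.
\end{lemma}

\begin{proof}
We have $tR=\int\cH(e^{i\Phi/t}b)\,ds=\int e^{i\Phi/t}g\,ds$, where
\[
g=t^{-1}(iE+Q)b+(t\pr_t+s\pr_s+1+\cT+t\Box_b)b .
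\]
Write $d=d(x,y)$. By Taylor's formula at the diagonal and \eqref{e-sym}, the errors
in \eqref{e-eik} and \eqref{e-tr} are $O((1+|s|)^2d^N)$ and
$O((1+|s|)^{n-j+1}d^N)$ for every $N$. Together with \eqref{e-b} this gives
\[
g=O\big(h^{-n-2}(d+h)^N\big)\quad\text{for every }N .
\]
The same holds after applying $t\pr_t$, $\pr_{x,y}$ and $\langle s\rangle\pr_s$ any
number of times. Now use \eqref{e-shift}. By \eqref{e-imphi},
$d^N|e^{i\varphi/t}|\le d^Ne^{-cd^2/h}\le Ch^{N/2}$. Each derivative $t\pr_t$ or
$\pr_{x,y}$ of the exponential costs a factor $h^{-1}$. So the shifted integrand
and all its derivatives in $(t,x,y)$ are $O(h^\infty)$. Since
$\int h^Nds=O(t^N)$ for $N\ge2$, the lemma follows.
\end{proof}

\begin{lemma}\label{l-init}
Let $u$ be a smooth $(0,q)$-form. Then $K(t)u$ is smooth in $(t,x)$, it tends to
$u$ in $L^2$ as $t\to0$, and
\[
\|K(t)u\|_{C^m}+\|K(t)^*u\|_{C^m}\le C_m\|u\|_{C^{m+2}} .
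\]
\end{lemma}

\begin{proof}
Trivialize $HX$ locally by an orthonormal frame, so that $z\in\R^{2n}$. On the
diagonal $d_y(z,\theta)=-d_x(z,\theta)$. So for small $U$, both $(x,z,\theta)$ and
$(y,z,\theta)$ are coordinate systems. In the first one write
$u(y)\,dv_X(y)=v(x,z,\theta)\,dz\,d\theta$. Then $v(x,0,0)=u(x)$. The substitution
$s=t\tau$, $z=\sqrt t\,\xi$ gives
\[
K(t)u(x)=\int_\R\Big(\int e^{i\tau\theta}G_t(x,\theta,\tau)\,d\theta\Big)d\tau,
\qquad G_t=\int_{\R^{2n}}e^{i\Psi/t}\,t^{n+1}b\,v\,d\xi .
\]
The function $G_t$ has compact support in $\theta$. Every
$(x,\theta)$-derivative of $\Psi/t$ is $O((1+|s|)|\xi|^2)$, because $\Psi$ vanishes
to second order at $z=0$. So \eqref{e-im} and \eqref{e-b} give
\[
|\pr_{x,\theta}^\alpha G_t|\le C\|u\|_{C^{|\alpha|}}
\int_{\R^{2n}}(1+|s|)^ne^{-c(1+|s|)|\xi|^2}d\xi\le C'\|u\|_{C^{|\alpha|}} .
\]
Two integrations by parts in $\theta$ produce the integrable factor
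$(1+\tau^2)^{-1}$, and this proves the bound for $K(t)$. The same computation in
the coordinates $(y,z,\theta)$ proves it for $K(t)^*$. Derivatives in $t$ of
\eqref{e-K} add only powers of $|s|$ and $t^{-1}$. For $t>0$, further integrations
by parts absorb them, so $K(t)u$ is smooth in $(t,x)$.

Let $t\to0$ with $\tau$ fixed, so that $s\to0$. By dominated convergence $G_t$
tends to a smooth function $G_0(x,\theta)$ which does not depend on $\tau$. At
$\theta=s=0$ we have $\Psi_2=i|\zeta|^2=\frac i2|z|^2$, and therefore
\[
G_0(x,0)=(2\pi)^{-n-1}u(x)\int_{\R^{2n}}e^{-|\xi|^2/2}d\xi=\frac{u(x)}{2\pi}.
\]
By dominated convergence in $\tau$ and Fourier inversion,
$K(t)u(x)\to2\pi G_0(x,0)=u(x)$. The convergence is bounded, so it holds in $L^2$.
\end{proof}

\subsection{Small-time asymptotics}

In this subsection we write $\Box=\Box_b^{(q)}$ and $\Pi=\Pi^{(q)}$.

\begin{proof}[Proof of Theorem~\ref{t-main}]
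Let $u$ be smooth. Differentiating $e^{-(t-r)\Box}K(r)u$ in $r$ and using
Lemma~\ref{l-init}, we get
\begin{equation}\label{e-duh}
K(t)u-e^{-t\Box}u=\int_0^te^{-(t-r)\Box}R(r)u\,dr .
\end{equation}
Taking adjoints gives, for smooth $v$,
\[
e^{-t\Box}v=K(t)^*v-\int_0^tR(r)^*e^{-(t-r)\Box}v\,dr .
\]
By Lemma~\ref{l-R}, $R(r)^*$ is uniformly bounded from $L^2$ to $C^m$. With
Lemma~\ref{l-init} we obtain $\|e^{-t\Box}v\|_{C^m}\le C_m\|v\|_{C^{m+2}}$. Apply
this to the columns of $\pr_y^\alpha R(r,\cdot,y)$ in \eqref{e-duh}. It follows that
the kernel of $K(t)-e^{-t\Box}$ is $O(t^N)$ in $C^m(X\times X)$ for all $m$ and $N$.
The equation $(\pr_t+\Box)(K(t)-e^{-t\Box})=R(t)$ gives the same for its
$t$-derivatives. Thus
\begin{equation}\label{e-Kheat}
e^{-t\Box}(x,y)=K(t,x,y)+O(t^\infty).
\end{equation}

By \eqref{e-shift}, this is \eqref{e-main} with
\[
a=b(t,x,y,\sigma)\,\pr_s\sigma,\qquad a_j=b_j(x,y,\sigma)\,\pr_s\sigma .
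\]
To define the phase on all of $X\times X$, replace it by
$\chi_1\varphi+i(1-\chi_1)\langle s\rangle$, where $\chi_1\in C_c^\infty(U,[0,1])$
equals $1$ near $\operatorname{supp}\chi$. The upper bounds in (i) and (ii) follow
from \eqref{e-sym}, \eqref{e-b} and the chain rule, since $\sigma$ is a symbol of
order one with $\re\sigma=s$. The rest of (i) follows from \eqref{e-imphi} and from
$\varphi=s\theta+O(d(x,y)^2)$. On the diagonal $\sigma=s$, so $a_j=b_j$ there. Then
(iii) follows from \eqref{e-b00}, because $\beta_j^\pm>0$ for real $s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-Y}]
Both $\varepsilon_\pm$ are positive. So the integral in \eqref{e-main} converges
absolutely, with all its derivatives. Set $x=y$ and integrate the expansion in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-diag}]
Suppose first that $|n_--n_+|\ne1$. Then Corollary~\ref{c-Y} applies in the degrees
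adjacent to $q$. The heat operators in these degrees are compact, so $\Box_b$ has
no spectrum there in some interval $(0,\epsilon)$. Since $\db$ and $\db^*$ commute
with spectral projections, they annihilate the spectral subspace of $\Box$ for
$(0,\epsilon)$. This subspace is therefore zero, and $\Box$ has closed range.

Put $D(t)=\Box e^{-t\Box}=-\pr_te^{-t\Box}$. Since $s$-derivatives integrate to zero,
\[
t\pr_tK=\int_\R e^{i\Phi/t}\big(it^{-1}Eb+(t\pr_t+s\pr_s+1)b\big)\,ds .
\]
By \eqref{e-b}, the amplitude here equals
\[
it^{-1}Eb+\sum_{j<N}t^{j-n-1}(s\pr_s+j-n)b_j+O\big(t^{N-n-1}(1+|s|)^{n-N}\big)
\]
for every $N$. By \eqref{e-dec} it decreases rapidly in $s$, with all its
derivatives. So by \eqref{e-Kheat}, $D(t)$ has a smooth kernel. On the diagonal
$\Phi=E=0$, and we obtain
\begin{equation}\label{e-D}
D(t,x,x)\sim\sum_{j\ge0}t^{j-n-2}c_j(x),\qquad
c_j(x)=-\int_\R(s\pr_s+j-n)b_j(x,x,s)\,ds .
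\end{equation}
This expansion may be differentiated in $t$ and $x$.

For $0<r\le1$ and any $t>2r$ we have
\[
e^{-t\Box}(I-\Pi)=D(r)\,\big[\Box^{-2}e^{-(t-2r)\Box}(I-\Pi)\big]\,D(r).
\]
Since $\Box$ has closed range, the middle factor is bounded on $L^2$ and is smooth
in $t$ in the operator norm. The outer factors are smoothing. Hence the kernel of
$e^{-t\Box}(I-\Pi)$ is smooth on $(0,\infty)\times X\times X$.

Its $t$-derivative is $-D(t)$. Integrating \eqref{e-D} from $t$ to $1$ gives
\eqref{e-diag}, with $\Theta_j=c_j/(n+1-j)$ for $j\ne n+1$, with a smooth constant
of integration $\Theta_{n+1}$, and with
\[
\ell(x)=-c_{n+1}(x)=\int_\R\pr_s\big(s\,b_{n+1}(x,x,s)\big)\,ds .
\]
This is \eqref{e-ell}. Finally, $c_0=\int_\R Mb_{0,0}\,ds$ by \eqref{e-trk}. This
is positive definite by \eqref{e-VM} and \eqref{e-b00}.
\end{proof}

\subsection{An example}\label{s-example}

We show that $\ell$ need not vanish. The link used below, between a logarithmic
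term and the coefficient of $m^{-1}$ in a Bergman kernel expansion, is familiar
from the work of Lu and Tian \cite{LT}.

Let $X=S^{2n+1}\subset\C^{n+1}$, $n\ge2$, with coordinates $v_0,\dots,v_n$ and with
$\omega_0=\im\sum\ol v_k\,dv_k$. Then $(n_-,n_+)=(n,0)$, and the flow of $-T$ is
$x\mapsto e^{i\theta}x$. Take the round metric and multiply its restriction to $HX$
by $\rho^{1/n}$, where
\[
\rho=1+(2n-1)|v_0|^2 .
\]
Then $dv_X$ is $\rho$ times the round volume form. Let $q=0$ and
$p=(1,0,\dots,0)$. Theorem~\ref{t-diag} applies, since $|n_--n_+|>1$.

\begin{proposition}
In this example $\ell(p)\ne0$.
\end{proposition}

\begin{proof}
The kernel of $\Box_b^{(0)}$ is the closure of the holomorphic polynomials. Let
$\Pi_m$ be the orthogonal projection onto those which are homogeneous of degree
$m$. The monomials are orthogonal, since $\rho$ is invariant under the torus. In
degree $m$, only $v_0^m$ is non-zero at $p$. Up to a constant factor,
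$\|v_0^m\|^2$ equals
\[
\int_0^1r^m(1-r)^{n-1}\big(1+(2n-1)r\big)\,dr
=\frac{n!\,(2m+3)}{(m+1)\cdots(m+n+1)} .
\]
Hence
\begin{equation}\label{e-Pim}
\Pi_m(p,p)=\|v_0^m\|^{-2}=C\,\frac{(m+1)\cdots(m+n+1)}{2m+3}.
\end{equation}
The numerator does not vanish at $m=-3/2$. So the coefficient of $m^{-1}$ in the
expansion of \eqref{e-Pim} as $m\to\infty$ is not zero. We show that this
coefficient is $\ell(p)$.

The metric is invariant under the circle action. So the coefficients of
$\Box_b^{(0)}$ in the chart $\kappa_p$ do not depend on $\theta$. Neither do the
$b_{j,k}$, by the recursion in Proposition~\ref{p-exist}. At the point
$(e^{i\theta}p,p)$, where $z=0$, we therefore have $\Phi=s\theta$ and
$b|_{t=1}=\chi(\theta)B(s)$. Here $\chi(\theta)=\chi(e^{i\theta}p,p)$ and
$B(s)=b(1,p,p,s)$. By \eqref{e-dec}, $s^{j-n}b_j(p,p,s)$ tends exponentially fast to
a limit $\gamma_j$ as $s\to+\infty$. By \eqref{e-b}, $B$ is a symbol and
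$B(s)\sim\sum\gamma_js^{n-j}$ as $s\to+\infty$. Since $q\ne n_-$, formula
\eqref{e-ell} gives $\ell(p)=\gamma_{n+1}$.

We have
$\Pi_m(x,y)=\frac1{2\pi}\int_{-\pi}^\pi e^{-im\theta}\Pi^{(0)}(e^{i\theta}x,y)\,d\theta$.
By \eqref{e-Kheat} and Theorem~\ref{t-diag}, $\Pi^{(0)}-K(1)$ has a smooth kernel. So
we may replace $\Pi^{(0)}$ by $K(1)$ with an error $O(m^{-\infty})$. After the
integration in $\theta$, the integral in $s$ converges uniformly in $(x,y)$, as in
Subsection~\ref{s-param}. Setting $x=y=p$, we find
\[
\Pi_m(p,p)=\frac1{2\pi}\int_\R\hat\chi(m-s)B(s)\,ds+O(m^{-\infty})
=B(m)+O(m^{-\infty}).
\]
The second equality follows from Taylor's formula for $B$ at $m$, because
$\int\hat\chi=2\pi$ and all higher moments of $\hat\chi$ vanish. So the coefficient
of $m^{-1}$ in \eqref{e-Pim} is $\gamma_{n+1}=\ell(p)$.
\end{proof}

\end{document}
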